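\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{The sum of digits of $n$ and $p(n)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s_q(n)$ for the digit sum of $n$ in base $q$. Hare, Laishram and Stoll
proved that, for an integer polynomial $p$ of degree at least $2$ with positive
leading coefficient, there are $\gg N^\gamma$ integers $n<N$ with
$|s_q(p(n))-s_q(n)|\leq (q-1)/2$. We give a one-page proof that treats all
polynomials and all bases at once. We also determine which values the difference
takes, and raise the exponent for binary squares from $1/19$ to $1/12$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a base $q\geq 2$, and write $s_q(n)$ for the sum of the base-$q$ digits of an
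integer $n\geq 0$. If $p$ is a polynomial of degree $h\geq 2$, then $p(n)$ has
about $h$ times as many digits as $n$, and one expects its digit sum to be larger
in the same proportion. For $p(n)=n^h$ this is true on average, see
M.~Peter~\cite{Pe02}.

Individual values can behave very differently. K.~Stolarsky~\cite{St78} found
that $s_2(n^2)/s_2(n)$ can be arbitrarily small, and K.~Hare, S.~Laishram and
T.~Stoll~\cite{HLSa} showed the same for $s_q(p(n))/s_q(n)$. G.~Melfi~\cite{Me05}
constructed $\gg N^{1/40}$ solutions $n<N$ of $s_2(n^2)=s_2(n)$. In~\cite{HLSb},
Hare, Laishram and Stoll gave the exponent $1/19$ for this equation and extended
Melfi's theorem to all bases and polynomials. Solutions with a prescribed digit
sum are studied in~\cite{HLSb} and~\cite{AJKKPS}.

Our purpose is to give a short proof of the general theorem
\cite[Theorem~1.1]{HLSb}. We obtain it with an exponent that depends on the
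degree alone. (The finitely many $n\geq 0$ with $p(n)<0$ are left out of all
counts.)

\begin{theo}\label{main}
Let $p(x)\in\Z[x]$ be of degree $h\geq 2$ with positive leading coefficient, and
put $\gamma=1/\bigl(4(2h+1)(4h+1)\bigr)$. Then, as $N\to\infty$,
\begin{equation}\label{count}
  \#\left\{n<N,\; q\nmid n:\quad |s_q(p(n))-s_q(n)|\leq \frac{q-1}{2}\right\}
  \gg_{q,p} N^{\gamma}.
\end{equation}
\end{theo}

The proof is in Section~\ref{sec:main}. Two of its ideas are due to Hare,
Laishram and Stoll~\cite{HLSa,HLSb}. The first is the quartic
$$t_r(x)=rx^4+rx^3-x^2+rx+r,$$
which has a negative coefficient although, for $r\geq 3$, its higher powers have
none. The second is to put $x=q^k$ and vary $k$. Once $k$ is large, this raises
$s_q(n)$ in steps of $q-1$ and leaves $s_q(p(n))$ unchanged.

The difficulty is to show that $s_q(n)$ starts out below $s_q(p(n))$.
In~\cite{HLSb} this is done by expanding selected coefficients in a second power
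of $q$ and following the signs in these expansions. Monomials are treated first.
General polynomials then require a change of variable and separate arguments for
$h=2$, $h=3$ and $h\geq 4$. We avoid all of this by taking
$$n=(q^l-1)\,t_r(q^k).$$
Whatever $p$ is, the factor $q^l-1$ then divides $4h$ separate blocks of digits
of $p(n)$, and this divisibility alone forces each of them to have a large digit
sum.

As noted in~\cite{HLSb}, the congruence
\begin{equation}\label{nines}
  s_q(n)\equiv n \pmod{q-1}
\end{equation}
prevents one from asking for equal digit sums in~(\ref{count}) in general. Our
construction shows that there is no other obstruction.

\begin{theo}\label{exact}
Let $p$ and $\gamma$ be as in Theorem~\ref{main}, and let $g\in\Z$. The equation
$$s_q(p(n))-s_q(n)=g$$
has $\gg_{q,p,g}N^\gamma$ solutions $n<N$ with $q\nmid n$ if
$p(e)-e\equiv g\pmod{q-1}$ for some integer $e$. Otherwise it has no solution.
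\end{theo}

In particular, $s_q(n^h)=s_q(n)$ has $\gg N^\gamma$ solutions in every base. For
binary squares we get a better exponent by letting the coefficients of the
quartic vary independently, as Stoll~\cite{St12} did with a cubic in his work on
$s_q(p(n))$ in residue classes.

\begin{theo}\label{squares}
As $N\to\infty$,
$$\#\{n<N,\; n \text{ odd}:\quad s_2(n^2)=s_2(n)\}\gg N^{1/12}.$$
\end{theo}

These two supplements are proved in Section~\ref{sec:more}. They are not needed
for Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Each digit in base $q^k$ is a block of $k$ digits in base $q$, so
\begin{equation}\label{blocks}
  s_q\Bigl(\sum_i b_i q^{ki}\Bigr)=\sum_i s_q(b_i)
  \qquad\text{if } 0\leq b_i<q^k \text{ for all } i.
\end{equation}
Also $s_q(a+b)\leq s_q(a)+s_q(b)$, since carrying can only lower a digit sum.
The following lemma is classical; for the binary case compare~\cite{St80,Me05}.

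\begin{lem}\label{mult}
Let $l,r\geq 1$ and $w=q^l-1$. Then $s_q(rw)\geq (q-1)l$, with equality if
$r\leq q^l$.
\end{lem}

\begin{proof}
If $r\leq q^l$, the two base-$q^l$ digits of $rw$ are $r-1$ and $w-(r-1)$. Their
base-$q$ digits add up to $q-1$ in each of the $l$ places, which gives equality.
If $r>q^l$, write $rw=aq^l+b$ with $a\geq 1$ and $0\leq b<q^l$. Then
$a+b=(r-a)w$ is a smaller positive multiple of $w$, and
$s_q(rw)=s_q(a)+s_q(b)\geq s_q(a+b)$. The claim follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $l$ be sufficiently large in terms of $q$ and $p$, and take any integer $r$
with $q^{l-1}<r<q^l$ and $q\nmid r$. Put $w=q^l-1$, $m=rw$ and
$$t(x)=w\,t_r(x)=m(1+x)(1+x^3)-wx^2.$$
We compute the digit sums of $n=t(q^k)$ and of $p(n)$ for $k\geq (2h+1)l$, and
then choose $k$.

\medskip
\textit{The digit sum of $n$.} In base $q^k$ the digits of $n$ are
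$$m,\quad m-1,\quad q^k-q^l+1,\quad m,\quad m.$$
We have $s_q(m)=(q-1)l$ by Lemma~\ref{mult}, and $s_q(m-1)=s_q(m)-1$ because
$q\nmid m$. The middle entry has digit sum $(q-1)(k-l)+1$. Hence
\begin{equation}\label{sn}
  s_q(n)=(q-1)(k+3l).
\end{equation}

\medskip
\textit{The digit sum of $p(n)$.} Write $p(x)=\sum_{j=0}^h a_jx^j$ and
$p(t(x))=\sum_{i=0}^{4h}c_ix^i$. Since $m\geq r>q^{l-1}$, we have
$$\frac{p(t(x))}{m^h}
  =\sum_{j=0}^h \frac{a_j}{m^{h-j}}\Bigl((1+x)(1+x^3)-\frac{x^2}{r}\Bigr)^j
  \longrightarrow a_h(1+x)^h(1+x^3)^h$$
coefficientwise as $l\to\infty$, uniformly in $r$. All $4h+1$ coefficients of the
limit are positive, because for $h\geq 2$ every integer in $[0,4h]$ has the form
$u+3v$ with $0\leq u,v\leq h$. So for large $l$ we have
$0<c_i\ll m^h<q^{2hl}$, and therefore $0<c_i<q^{(2h+1)l}$. By~(\ref{blocks}),
\begin{equation}\label{spn}
  s_q(p(n))=S, \qquad\text{where } S=\sum_{i=0}^{4h}s_q(c_i)
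  \text{ does not depend on } k.
\end{equation}
As $w$ divides every coefficient of $t(x)$, it divides $c_1,\dots,c_{4h}$.
Lemma~\ref{mult} and the upper bound for the $c_i$ give
\begin{equation}\label{range}
  4hl\leq \frac{S}{q-1}\leq (4h+1)(2h+1)l.
\end{equation}

\medskip
\textit{The choice of $k$.} Let $k+3l$ be an integer nearest to $S/(q-1)$. It
lies between the two integer bounds in~(\ref{range}). In particular
$k\geq (4h-3)l\geq (2h+1)l$, so~(\ref{sn}) and~(\ref{spn}) apply and yield
$$|s_q(p(n))-s_q(n)|\leq \frac{q-1}{2}.$$
The upper bound gives $n<q^{4k+2l}<q^{4(k+3l)}\leq q^{l/\gamma}$. Finally,
$n\equiv m\equiv -r\pmod{q^l}$, so $q\nmid n$ and different $r$ give different
$n$. There are $(q-1)^2q^{l-2}$ choices of $r$, and~(\ref{count}) follows on
taking $l=\lfloor\gamma\log_q N\rfloor$.
\end{proof}

\section{Proof of Theorems~\ref{exact} and~\ref{squares}}\label{sec:more}

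\begin{proof}[Proof of Theorem~\ref{exact}]
The congruence is necessary by~(\ref{nines}). Suppose that it holds for some $e$,
which we may take with $0\leq e\leq q-2$. Apply the construction of
Section~\ref{sec:main} to the polynomial $p(x+e)$, using only the $(q-1)q^{l-2}$
values of $r$ with $r\equiv -1\pmod q$. The derivation of~(\ref{sn})
and~(\ref{spn}) requires only $k\geq 2l$ and $q^k>\max c_i$, so both hold for
$k\geq 2hl+B$ with a constant $B=B(q,p)$. The last digit of $n=t(q^k)$ is now
$1$. Hence $q\nmid n+e$ and
$$s_q(p(n+e))-s_q(n+e)=S-e-(q-1)(k+3l).$$
Since $q-1$ divides $t(1)$, we have
$$S\equiv\sum_i c_i=p(t(1)+e)\equiv p(e)\equiv e+g \pmod{q-1}.$$
Thus $k=(S-e-g)/(q-1)-3l$ is an integer. By~(\ref{range}) it is at least
$(2h+1)l-O(1)$, which exceeds $2hl+B$ for large $l$. With this $k$ the number
$n+e$ is a solution. As before, these solutions are distinct modulo $q^l$ and of
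size $O(q^{l/\gamma})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{squares}]
Let $M=2^l$ be large. For integers $a,b,c,d\in[M,2M)$ put
$t(x)=ax^4+bx^3-x^2+cx+d$. The coefficients $C_8,\dots,C_0$ of $t(x)^2$ are
\begin{gather*}
  a^2,\quad 2ab,\quad b^2-2a,\quad 2ac-2b,\quad 2ad+2bc+1,\\
  2bd-2c,\quad c^2-2d,\quad 2cd,\quad d^2,
\end{gather*}
and they all lie in $(0,16M^2)$. Define
$$k=\sum_{i=0}^8 s_2(C_i)-s_2(a)-s_2(b-1)-s_2(c)-s_2(d).$$
Suppose that $k\geq 2l+4$. Then the base-$2^k$ digits of $n=t(2^k)$ are $a$,
$b-1$, $2^k-1$, $c$, $d$, and those of $n^2$ are the $C_i$. Hence
$s_2(n^2)=s_2(n)$ by~(\ref{blocks}). Moreover $n$ has exactly $4k+l+1$ binary
digits, so for given $l$ it determines $k$, and then $(a,b,c,d)$.

It remains to estimate $k$ for most quadruples. For each $C_i$ there is a
variable among $a,b,c,d$ whose increase by $1$ always raises $C_i$ by at least
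$M$. The integer $u_i=\lfloor C_i/M\rfloor$ is strictly increasing in that
variable. Therefore each of the thirteen quantities
$$u_0,\dots,u_8,\quad a,\quad b-1,\quad c,\quad d$$
lies in $[0,16M)$ and takes any given value for at most $M^3$ quadruples. On
$[0,16M)$ the function $s_2$ has mean $(l+4)/2$ and variance $(l+4)/4$. By
Chebyshev's inequality it is within $l^{2/3}$ of its mean with $o(M)$ exceptions.
So for all but $o(M^4)$ quadruples, all thirteen quantities have digit sum
$l/2+O(l^{2/3})$. Since $s_2(u_i)\leq s_2(C_i)\leq s_2(u_i)+l$, these quadruples
satisfy
$$\tfrac52\,l-O(l^{2/3})\leq k\leq \tfrac{23}{2}\,l+O(l^{2/3}).$$
For large $l$ this gives $k\geq 2l+4$ and $4k+l+1\leq 48l$. Keeping the
quadruples with $d$ odd, we obtain $(\frac12-o(1))M^4$ odd solutions $n<M^{48}$.
Now take $l=\lfloor(\log_2N)/48\rfloor$.
\end{proof}

\end{document}
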